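# Domain walls in thick ferromagnetic wires: sharp energy asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the full three-dimensional micromagnetic energy, we study $180^\circ$ domain walls in a soft ferromagnetic wire whose diameter is large compared with the exchange length. For every smooth convex cross section dilated by a factor $R$, we prove that the least wall energy divided by $R^2\sqrt{\ln R}$ converges, and we identify the limit. The limit problem is one-dimensional and local. Its potential is the least exchange energy per unit length of a pole-free magnetization with prescribed flux. We also find the limit profile of the walls. The main tool is a junction theorem for pole-free magnetizations.

*AMS subject classifications:* 78A25, 49J45, 35Q60.

## 1. Introduction

Let $\omega\subset\mathbb R^2$ be a bounded open convex set with smooth boundary, and write $x=(x',z)$ for points of $\mathbb R^3$. We study, as $R\to\infty$, the nonconvex and nonlocal problem

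$$J_R=\inf\Big\{\int_{R\omega\times\mathbb R}|\nabla M|^2+\int_{\mathbb R^3}|\nabla U_M|^2\;:\;|M|=1,\ \ M-\operatorname{sgn}(z)e_3\in L^2\Big\}.\tag{1.1}$$

Here $M$ is extended by zero outside the wire and $\Delta U_M=\operatorname{div}M$. Lengths are measured in exchange lengths, and there is no anisotropy. The first term is the exchange energy and the second is the magnetostatic energy. The conditions at infinity force a domain wall with a net magnetic charge.

For a disc, Kühn [13] proved that $J_R$ is of order $R^2\sqrt{\ln R}$. To our knowledge, it has remained open, even for the disc, whether $J_R/(R^2\sqrt{\ln R})$ converges, what the limit is, and what profile optimal walls have. We answer these questions.

Call a field in $\omega\times\mathbb R$ *pole-free* if it is divergence-free and tangent to the lateral boundary. Let $W(a)$ be the least exchange energy per unit length of a pole-free unit field whose third component has mean $a$ on the cross sections. We prove (Theorem 3.1) that

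$$\lim_{R\to\infty}\frac{J_R}{R^2\sqrt{\ln R}}=\min_{a(\pm\infty)=\pm1}\int_{\mathbb R}\Big(W(a)+\frac{|\omega|^2}{2\pi}|a'|^2\Big)ds=|\omega|\sqrt{\frac2\pi}\int_{-1}^1\sqrt{W(a)}\,da .$$

On the length scale $R^2\sqrt{\ln R}$, the mean magnetization of optimal walls converges to the minimizer of this problem, which has finite width. No symmetry is imposed on the competitors. We do not obtain $W$ in closed form.

Gaudiello and Hadiji [5] also obtain a local one-dimensional limit, for thin wires. They test the magnetostatic equation with products $\phi(x')\chi(z)$. This reduces it to planar problems in the Beppo Levi space, and the nonlocal energy becomes local. That space ignores constants, so it sees only the neutral part of the charge of a section. Our lower bound also tests with products, but uses logarithmic approximations of the constant function. In a thick wire the neutral part becomes the constraint in the definition of $W$, and the constant mode produces the term $|a'|^2$.

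The main difficulty is the upper bound. The optimal states for $W$ are only known to be in $H^1$, and nothing relates those for different values of $a$. Joining two of them by direct interpolation is far too expensive. We show (Theorem 4.1) that, in rescaled variables, they can be joined at a cost smaller than any power of $R$.

Section 2 collects three tools. Section 3 proves the main result from the junction theorem, which is proved in Section 4.

Thin wires were treated in [5, 8, 13, 16]. Existence of minimizers for (1.1) is proved in [13] for discs and in [8] for general sections. Simulations of wider wires are reviewed in [10].

The work closest to Section 4 is that of Székelyhidi and Ziener [17]. Answering conjectures of Hubert and Schäfer, they construct pole-free unit fields of finite exchange energy in every smooth bounded body. They add corrugations in the style of Nash [15] on a Whitney covering and correct the length to high order. Lemma 4.4 below is a quantitative variant of this device; see also Källén [11]. What we need in addition is to start from arbitrary $H^1$ states and to bound the cost by their energy.

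## 2. Preliminaries

Throughout, $R$ is large and $\varepsilon=R^{-3}$. The constants $c,C,C_j$ do not depend on $R$. We write

$$X\lesssim Y\quad\text{if, for every }\theta>0,\quad X\le C_\theta R^\theta Y .$$

The ball with centre $x$ and radius $r$ is $Q(x,r)$.

**Lemma 2.1.** *Let $Q$ be a ball of radius $r\le1$, or the intersection of $\omega\times\mathbb R$ with such a ball centred in $\overline\omega\times\mathbb R$. If $r^j|\nabla^jf|\lesssim1$ in $Q$ for all $j\ge0$, then*
$$r^j\sup_Q|\nabla^jf|\lesssim\operatorname{avg}_Q|f|+\varepsilon .$$
*The same holds on parabolic cylinders, with parabolic scaling.*

*Proof.* Rescale to $r=1$. Given $\theta$, the Gagliardo–Nirenberg inequality gives $\|\nabla^jf\|_\infty\le C\|f\|_{L^1}^{1-\theta}\|f\|_{C^N}^\theta$ for large $N$. Then use $t^{1-\theta}\le\varepsilon^{-\theta}(t+\varepsilon)$. ∎

The next covering lemma is standard [9, §1.4].

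**Lemma 2.2.** *Let $\varrho>0$ be $1$-Lipschitz on an open set $U$, with $\varrho\le\operatorname{dist}(\cdot,\partial U)$, and let $0<c\le1/20$. Every $Y\subset U$ has a locally finite covering by balls $Q(x_i,r_i/2)$, with $x_i\in Y$ and $r_i=c\varrho(x_i)$, such that the balls $Q(x_i,3r_i)$ split into $n$ families of disjoint balls. The number $n$ is absolute.*

For $v\in\mathbb R^k$ with $|v|\le1/4$, let $\pi_v(\xi)$ be the point where the ray from $v$ through $\xi$ meets the unit sphere. For $|\xi|\le2$,

$$\pi_v(\xi)-\xi=(1-|\xi|^2)h_v(\xi),\qquad|\nabla^j\pi_v|+|\nabla^jh_v|\le C_j|\xi-v|^{-j}.\tag{2.1}$$

Averaging over $v\in\mathbb R^3$ gives the projection lemma of Hardt, Kinderlehrer and Lin [7].

**Lemma 2.3.** *If $V\in H^1(U;\mathbb R^3)$ and $|V|\le2$, there is $m\in H^1(U;S^2)$ with $\|\nabla m\|_{L^2}\le C\|\nabla V\|_{L^2}$ and $|m-V|\le C\,|1-|V||$.*

## 3. The thick wire

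### 3.1. The setting of the problem

Put $\Omega=\omega\times\mathbb R$ and $\Gamma=\partial\Omega$, with outer normal $\nu$. The mean over $\omega$ is denoted by $\langle\cdot\rangle$. For an interval $I$, a field $B$ on $\omega\times I$ is *pole-free* if $\int B\cdot\nabla\varphi=0$ for all $\varphi\in C_c^\infty(\mathbb R^2\times I)$. Then $\langle B_3\rangle$ is a constant, called the *flux*.

Let $\mathcal A_a(I)$ be the set of pole-free $m\in H^1(\omega\times I;S^2)$ with flux $a$. Define

$$W_T(a)=\frac1T\inf_{m\in\mathcal A_a((0,T))}\int|\nabla m|^2,\qquad W(a)=\sup_{T>0}W_T(a).\tag{3.1}$$

The function $T\mapsto TW_T$ is superadditive. Hence $W=\lim_{T\to\infty}W_T$, and $W_{2^k}$ increases to $W$.

### 3.2. The rescaled problem

Setting $m(x)=M(Rx)$, we get $J_R=R\inf E_R$, where

$$E_R(m)=\int_\Omega|\nabla m|^2+R^2S(m),\qquad S(m)=\sup\Big\{\Big(\int_\Omega m\cdot\nabla\varphi\Big)^2:\varphi\in C_c^\infty(\mathbb R^3),\ \|\nabla\varphi\|_{L^2}\le1\Big\}.$$

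The infimum is over *walls*, that is, maps $m:\Omega\to S^2$ with $\nabla m$ and $m-\operatorname{sgn}(z)e_3$ in $L^2$. The seminorm $S^{1/2}$ is bounded by the $L^2$ norm and vanishes on pole-free fields. We set

$$\Lambda=R\sqrt{\ln R},\qquad c_\omega=\frac{|\omega|^2}{2\pi}.$$

### 3.3. The main result

By Lemma 3.2 below, $\sqrt W$ and $1/\sqrt W$ are integrable. Put

$$\gamma=2\int_{-1}^1\sqrt{c_\omega W(a)}\,da .$$

Let $a_*$ be the inverse of $a\mapsto\int_0^a\sqrt{c_\omega/W}$, extended by $\pm1$ outside its bounded interval of definition. It is Lipschitz, and $\int W(a_*)=c_\omega\int|a_*'|^2=\gamma/2$.

**Theorem 3.1.** *We have*
$$\lim_{R\to\infty}\frac{J_R}{R^2\sqrt{\ln R}}=\gamma .$$
*Moreover, let $m_R$ be walls with $E_R(m_R)/\Lambda\to\gamma$, for instance minimizers. Then there are $z_R\in\mathbb R$ such that*
$$\langle m_{R,3}\rangle(z_R+\Lambda\,\cdot)\to a_*\quad\text{in }L^2_{loc}(\mathbb R),$$
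*and both $\Lambda^{-1}\int|\nabla m_R|^2$ and $\Lambda^{-1}R^2S(m_R)$ tend to $\gamma/2$.*

### 3.4. The cell problem

We use two kinds of pole-free unit fields that do not depend on $z$.

Given $b\in(-1,1)$, let $G\Subset\omega$ be a dilate of $\omega$ of area $(1+b)|\omega|/2$. Let $d_G$ be the signed distance to $\partial G$, positive inside. For small $h$, let $\Theta$ decrease smoothly from $\pi$ on $(-\infty,-h]$ to $0$ on $[h,\infty)$. Set

$$M^\tau=\big(\sin\Theta(d_G-\tau)\,\nabla^\perp d_G,\ \cos\Theta(d_G-\tau)\big),\qquad|\tau|\le h.\tag{3.2}$$

The flux of $M^\tau$ has nonzero derivative in $\tau$, and it covers a neighbourhood of $b$.

Next, for a fixed nonzero $\psi\in C_c^\infty(\omega)$ and small $\tau$, set

$$N_\pm^\tau=\big(\tau\nabla^\perp\psi,\ \pm\sqrt{1-\tau^2|\nabla\psi|^2}\big).\tag{3.3}$$

Its flux $a$ satisfies $c\tau^2\le1\mp a\le C\tau^2$, and its energy per unit length is at most $C\tau^2$.

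We also need a penalized version of (3.1). Define $S_I$ like $S$, using test functions in $C_c^\infty(\mathbb R^2\times I)$. Put

$$V_{T,k}(b)=\frac1T\inf_{m\in H^1(\omega\times(0,T);S^2)}\Big\{\int|\nabla m|^2+kS_{(0,T)}(m)+k\int_0^T|\langle m_3\rangle-b|^2\Big\}.$$

**Lemma 3.2.** *We have $c(1-a^2)\le W(a)\le C(1-|a|)$. The functions $V_{T,k}$ are continuous and increase to $W_T$ as $k\to\infty$. In particular, $W$ is lower semicontinuous.*

*Proof.* The upper bound follows from (3.2), (3.3) and a finite covering of $[-1,1]$.

If $m=(m',m_3)\in\mathcal A_a$, then on almost every section $m'$ is tangent to $\partial\omega$ and $\langle m_3\rangle=a$. Poincaré's inequalities give
$$C\langle|\nabla m|^2\rangle\ge\langle|m'|^2+|m_3-a|^2\rangle=1-a^2 .$$

Clearly $V_{T,k}\le W_T$, and $V_{T,k}$ is Lipschitz. As $k\to\infty$, almost minimizers for $V_{T,k}(b)$ are bounded in $H^1$, and their weak limits lie in $\mathcal A_b$. Lower semicontinuity of the Dirichlet integral completes the proof. ∎

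### 3.5. Two estimates for the magnetostatic energy

**Proposition 3.3.** *Let $m$ be a wall, let $a=\langle m_3\rangle$, and let $\bar a$ be the convolution of $a$ with $(2R)^{-1}e^{-|z|/R}$. Then, with $o(1)$ independent of $m$,*
$$R^2S(m)\ge(c_\omega-o(1))\big(\Lambda^2\|\bar a'\|_{L^2}^2+\ln R\,\|a-\bar a\|_{L^2}^2\big).$$

*Proof.* Let $\omega\subset\{|x'|<r_0\}$. Let $\phi(x')$ equal $1$ for $|x'|\le r_0$, equal $0$ for $|x'|\ge R$, and be affine in $\ln|x'|$ in between. Then
$$\|\nabla\phi\|_{L^2}^2=\frac{2\pi+o(1)}{\ln R},\qquad\|\phi\|_{L^2}^2\le\frac{CR^2}{\ln^2R}.$$
Test with $\varphi=\phi(x')f(z)$. This gives
$$|\omega|^2\Big(\int a'f\Big)^2\le S(m)\,\frac{2\pi+o(1)}{\ln R}\,\big(\|f\|_{L^2}^2+R^2\|f'\|_{L^2}^2\big).$$
By density we may take $f=\bar a'$. Since $\bar a-R^2\bar a''=a$, we have $\int a'f=\|f\|^2+R^2\|f'\|^2$ and $a-\bar a=-R^2f'$. The claim follows. ∎

**Proposition 3.4.** *Let $a_0$ be Lipschitz with $a_0'$ compactly supported. Let $\alpha\in(0,1)$ and $T/R^\alpha\to1$. Let $a=a_R:\mathbb R\to[-1,1]$ be nondecreasing, with*
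$$\|a-a_0(\cdot/\Lambda)\|_{L^2}^2\le C\,T^2/\Lambda,\qquad\|a'\|_{L^2}^2\le C_1/(\sqrt\alpha\,\Lambda).$$
*Then*
$$\limsup_{R\to\infty}\frac{R^2S(ae_3)}\Lambda\le c_\omega\int|a_0'|^2+CC_1\sqrt\alpha .$$

*Proof.* The unitary Fourier transform in $z$ reduces the magnetostatic equation to planar problems for $-\Delta'+\xi^2$. With $K_0$ the modified Bessel function,
$$S(ae_3)=\int|\widehat{a'}(\xi)|^2\,\mathcal K(\xi)\,d\xi,\qquad\mathcal K(\xi)=\frac1{2\pi}\int_\omega\int_\omega K_0(|\xi||x'-y'|)\,dx'dy' .$$
Since $K_0(r)\le\ln_+(1/r)+C$, we have
$$\mathcal K(\xi)\le c_\omega\ln\Lambda\;\mathbf 1_{\{|\xi|\le T^{-2}\}}+c_\omega\ln_+\frac1{\Lambda|\xi|}+C\ln T .$$
The $L^2$ norm of $\widehat{a'}$ on $\{|\xi|\le T^{-2}\}$ is at most $\Lambda^{-1/2}(\|a_0'\|_{L^2}+C/T)$. The second term contributes $O(1/\Lambda)$, because $|\widehat{a'}|\le C$. The third contributes at most $CC_1\ln T/(\sqrt\alpha\Lambda)$. Multiplying by $R^2/\Lambda$ gives the result. ∎

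### 3.6. Proof of Theorem 3.1

*Step 1: lower bound.* Let $m_R$ be walls with $E_R(m_R)\le C\Lambda$, and define $a,\bar a$ as in Proposition 3.3. Fix $T,k$ and put $V=V_{T,k}$.

Divide $\mathbb R$ into intervals $I$ of length $T$. Test functions for different intervals have disjoint supports, so $\sum_IS_I\le S$. For each $z\in I$, use $m_R$ as a competitor for $V(\bar a(z))$. Averaging over $z\in I$ and summing over $I$, we get

$$\int V(\bar a)\,dz\le\int|\nabla m_R|^2+kS(m_R)+2k\|a-\bar a\|^2+2kT^2\|\bar a'\|^2 .$$

By Proposition 3.3 the last three terms are $o(\Lambda)$. Choose $z_R$ with $\bar a(z_R)=0$, and put $A_R=\bar a(z_R+\Lambda\,\cdot)$. Then $A_R(\pm\infty)=\pm1$, and

$$\frac1\Lambda\int|\nabla m_R|^2\ge\int V(A_R)-o(1),\qquad\frac{R^2S(m_R)}\Lambda\ge c_\omega\int|A_R'|^2-o(1).\tag{3.4}$$

As in Modica and Mortola [14], the arithmetic–geometric mean inequality gives
$$\liminf\frac{E_R(m_R)}\Lambda\ge2\int_{-1}^1\sqrt{c_\omega V}\,da.$$
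Let $k\to\infty$, and then $T\to\infty$ along powers of $2$. The right side increases to $\gamma$.

*Step 2: upper bound.* Fix small $\eta,\alpha>0$, and define $s_\pm$ by $a_*(s_\pm)=\pm(1-\eta)$. Divide $[\Lambda s_-,\Lambda s_+]$ into $N$ cells of equal length $T$, with $T/R^\alpha\to1$.

Put $b_0=-1+\eta$ and $b_N=1-\eta$. For $0<j<N$, let $b_j$ be a value of $a_*(\cdot/\Lambda)$ on the $j$-th cell such that $W(b_j)$ is at most the mean of $W(a_*(\cdot/\Lambda))$ over that cell. Then $0\le b_j-b_{j-1}\le CT/\Lambda$. Let $Z=O(\ln R)$ be given by Theorem 4.1 with $\beta=\alpha/4$. We assemble three kinds of pieces.

- **Ramps.** On the first part of the $j$-th cell, of length $\sqrt\alpha\,T$, we use $M^{\tau(z)}$. The family is taken from a fixed finite collection (3.2) whose fluxes cover $[-1+\eta,1-\eta]$. The mean of the third component equals $b_{j-1}$ on the first third, equals $b_j$ on the last third, and is affine in between. The exchange energy is at most $C_\eta\sqrt\alpha\,T$.

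- **Blocks.** On the rest of the cell we use a field in $\mathcal A_{b_j}$ with energy at most $TW(b_j)+o(T)$. We require it to be defined, with energy at most $C\sqrt T$, on the intervals of length $4Z$ centred at the two ends of the block. To find it, take an element of $\mathcal A_{b_j}((0,T^2))$ with energy at most $T^2W(b_j)+1$, and slide the block along it. Consider the energy of the block plus $\sqrt T$ times the energy of the two end intervals. Its mean over the positions is at most
$$\frac{(T+8Z\sqrt T)\,(T^2W(b_j)+1)}{T^2-2T}=TW(b_j)+o(T),$$
so a suitable position exists.

- **Ends.** Outside $[\Lambda s_-,\Lambda s_+]$ we use $N_\pm^{\tau(z/\Lambda)}$. For $|s-s_\pm|\le1$, $\tau(s)$ is the constant giving flux $\pm(1-\eta)$. It then decreases linearly to $0$ over a unit interval. The exchange energy is at most $C\eta\Lambda$.

At each of the $2N+1$ interfaces, two pole-free unit fields with the same flux meet. Join them by Theorem 4.1. The total cost of the junctions is $O(NT^{3/4})=o(\Lambda)$.

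We obtain a wall $m$, and a field $B$ equal to $m$ outside the junctions, such that

$$\int|\nabla m|^2\le\Lambda\Big(\frac\gamma2+C\eta+C_\eta\sqrt\alpha+o(1)\Big),\qquad R^2\|m-B\|_{L^2}^2=o(\Lambda).$$

Let $a=\langle B_3\rangle$. The field $B$ is pole-free except where $\tau$ varies, and there its only charge is $\partial_zB_3$. On those sections solve $\Delta'p=\partial_z(B_3-a)$ with Neumann conditions and set $F=(\nabla'p,0)$. Set $F=0$ elsewhere. Then $B-ae_3-F$ is pole-free, and
$$R^2\|F\|_{L^2}^2\le C_{\eta,\alpha}R^2/\Lambda=o(\Lambda).$$

Let $a_0$ equal $a_*$ on $[s_-,s_+]$, and let it equal the flux of $N_\pm^{\tau(s)}$ outside. Then $c_\omega\int|a_0'|^2\le\gamma/2+C\eta$, and Proposition 3.4 applies with $C_1=C_\eta$. Since
$$S(m)^{1/2}\le S(ae_3)^{1/2}+\|F\|_{L^2}+\|m-B\|_{L^2},$$
we conclude that
$$\limsup\frac{E_R(m)}\Lambda\le\gamma+C\eta+C_\eta\sqrt\alpha .$$
Let $\alpha\to0$ and then $\eta\to0$. With Step 1, this proves the first assertion.

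*Step 3: the profile.* Suppose $E_R(m_R)/\Lambda\to\gamma$. By (3.4), a subsequence of $A_R$ converges locally uniformly, and weakly in $H^1_{loc}$, to some $A$ with $A(0)=0$.

Let $\Phi(a)=2\int_{-1}^a\sqrt{c_\omega W}$. In (3.4), use lower semicontinuity on $(-L,L)$ and the mean inequality on the two half-lines. Letting $V$ increase to $W$, we obtain
$$\gamma\ge\int_{-L}^L\big(W(A)+c_\omega|A'|^2\big)+\Phi(A(-L))+\gamma-\Phi(A(L)).$$
Since $\Phi(A(L))-\Phi(A(-L))=2\int_{-L}^L\sqrt{c_\omega W(A)}\,A'$, it follows that $\sqrt{c_\omega}\,A'=\sqrt{W(A)}$ almost everywhere. As $W\ge c(1-a^2)$, this forces $A=a_*$.

The whole family therefore converges. By Proposition 3.3, the $L^2$ distance between $A_R$ and $\langle m_{R,3}\rangle(z_R+\Lambda\,\cdot)$ tends to zero. Finally, both left sides in (3.4) have lower limit at least $\gamma/2$, and their sum tends to $\gamma$. ∎

## 4. The junction of two pole-free states

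### 4.1. The main result

**Theorem 4.1.** *Let $\eta\in(0,1)$ and $\beta>0$. There is $C$ such that the following holds for all large $R$, with $Z=C\ln R$ and $I=(-2Z,2Z)$. Let $|a|\le1-\eta$ and $m^\pm\in\mathcal A_a(I)$, and put $E=\int|\nabla m^+|^2+\int|\nabla m^-|^2$. Then there are $m\in H^1(\omega\times I;S^2)$ and a pole-free field $B$ such that $m=B=m^\pm$ for $\pm z\ge Z+1$, and*
$$\int_{\omega\times I}|\nabla m|^2+R^2|m-B|^2\le R^\beta(1+E).$$

We first connect the two states by a smooth pole-free field of length less than one. We then restore the unit length, first on $\Gamma$ and then in the interior. Constants may now depend on $\eta$, and $m^0$ denotes the field equal to $m^\pm$ for $\pm z>0$.

### 4.2. A short connecting field

Let $\kappa>0$ be small, depending only on $\omega$ and $\eta$. For $Z=C\ln R$ with $C$ large, there is a smooth even function $\chi:\mathbb R\to[\varepsilon,1]$ such that

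- $\chi=1$ for $|z|\le1$ and for $|z|\ge2Z-1$;
- $\chi=\varepsilon$ for $||z|-Z|\le3$;
- $|\chi'|\le\kappa\chi$ and $|\chi^{(j)}|\le C_j\chi$.

Put $\rho=\sqrt\chi$.

**Lemma 4.2.** *There is a pole-free $B\in C^\infty(\overline\Omega)$ with flux $a$ such that, with $\delta=1-|B|^2$,*
$$\delta\ge c\chi,\qquad|\nabla^jB|\le C_j\rho^{-j},\qquad\int_{\omega\times I}\Big(|\nabla B|^2+\frac\delta{\rho^2}\Big)\lesssim1+E,$$
$$\int_{\{||z|-Z|<2\}}|B-m^0|^2\lesssim\varepsilon(1+E).$$

*Proof.* On each section solve $\Delta'p=m_3^0-a$ with Neumann conditions. The $W^{2,4}$ estimate gives $|\nabla'p|\le C$. The field
$$u_0=(1-\chi)m^0+\chi ae_3+\chi'(\nabla'p,0)$$
is pole-free in $\Omega$ and equals $ae_3$ outside $\omega\times I$. For small $\kappa$,
$$1-C\chi\le|u_0|^2\le1-\eta\chi/2,\qquad\|\nabla u_0\|_{L^2}^2\le C(E+Z).$$

Let $u(t)$ solve $\partial_tu=\Delta u$, $u(0)=u_0$, with the absolute boundary conditions $u\cdot\nu=0$ and $\operatorname{curl}u\times\nu=0$. This is the semigroup of the form $\|\operatorname{curl}u\|^2+\|\operatorname{div}u\|^2$ on tangent $H^1$ fields, applied to $u_0-ae_3$. It preserves pole-free fields and their flux. With $H=\operatorname{curl}u$, we have $\partial_tu=-\operatorname{curl}H$, and the spectral theorem gives

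$$\|H(t)\|_{L^2}^2\le\|\operatorname{curl}u_0\|_{L^2}^2\lesssim1+E,\qquad\|u(t)-u_0\|_{L^2}^2\lesssim t(1+E).\tag{4.1}$$

Let $k\ge0$ be the curvature of $\partial\omega$. This is the only essential use of convexity. The boundary conditions and $\operatorname{div}H=0$ give, on $\Gamma$,
$$\partial_\nu|u|^2=-2k(u_1^2+u_2^2)\le0,\qquad\partial_\nu|H|^2=-2k|H|^2\le0 .$$
In the interior,
$$(\partial_t-\Delta)\big(|u|^2+t|H|^2\big)\le|H|^2-2|\nabla u|^2\le0 .$$
We compare with the solution of the Neumann heat equation with datum $1-\eta\chi/2$, which depends only on $t$ and $z$. Since $\chi(z+h)\ge e^{-\kappa|h|}\chi(z)$, we get

$$|u|^2+t|H|^2\le1-\eta\chi(z)/4\qquad(0<t\le2).\tag{4.2}$$

Local parabolic estimates up to the boundary then give $|\partial_t^i\nabla^ju|\le C_{ij}t^{-i-j/2}$ for $t\le2$.

Define
$$B(x)=u(\chi(z),x)+\chi'(z)\,H(\chi(z),x)\times e_3 .$$
The divergences of the two terms are $\mp\chi'(\operatorname{curl}H)_3$, and both terms are tangent to $\Gamma$. So $B$ is pole-free, with flux $a$, and $|\nabla^jB|\le C_j\rho^{-j}$. By (4.2), for small $\kappa$,
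$$|B|^2\le|u|^2+\chi|H|^2+2\kappa^2\chi\le1-\eta\chi/8 .$$
The last assertion of the lemma follows from (4.1).

It remains to prove the integral bound. Put $f=1-|u|^2$. At $t=\chi(z)$ we have $\delta\le2f+\chi$ and $|\nabla B|\le|\nabla u|+C$. Since $(\partial_t-\Delta)f=2|\nabla u|^2$, Lemma 2.1 gives

$$\delta+\chi|\nabla B|^2\lesssim\chi+\operatorname{avg}_Pf,\qquad P=(\chi/2,2\chi)\times\big(\Omega\cap Q(x,\rho)\big).\tag{4.3}$$

Let $\psi(z)$ be a cutoff of fixed width around a point $z_0$, and let $t\le C\chi(z_0)$. Integrating by parts, with $H\times\nu=0$, and using (4.1), we find
$$\int\psi f(t)=\int\psi f(0)+2\int_0^t\!\!\int H\cdot\operatorname{curl}(\psi u)\lesssim\chi(z_0)(1+E).$$
Now divide (4.3) by $\chi$, integrate over unit intervals in $z$, and sum over the $O(\ln R)$ intervals. ∎

### 4.3. The lateral boundary

Let $d=\operatorname{dist}(\cdot,\Gamma)$, and let $K$ be a fixed positive power of $R$.

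**Lemma 4.3.** *There is a pole-free field $B^1$ with flux $a$, smooth in $\Omega$, such that $|B^1|\le1$ and $|\nabla^jB^1|\le C_j\min(\rho,d)^{-j}$, with $C_j$ independent of $K$. Moreover,*
$$\int_{\{|z|<Z+1\}}\Big(|\nabla B^1|^2+\frac{1-|B^1|^2}{(\min(\rho,d)+R^{-1})^2}\Big)\lesssim K(1+E),$$
$$\int_{\{Z<|z|<Z+1\}}|B^1-m^0|^2\lesssim\varepsilon(1+E).$$

*Proof.* Take $B,\delta$ from Lemma 4.2, and let $b,\delta_0$ be their traces on $\Gamma$. Identify the tangent planes of $\Gamma$ with $\mathbb R^2$ using the unit tangent of $\partial\omega$ and $e_3$. For $v\in\mathbb R^2$ with $|v|\le1/4$, to be chosen later, put $g=\pi_v(b)$.

For $y\in\Gamma$, let $r_1(y)$ be the largest $r\le\rho(y)$ such that $\sup\delta\le2\inf\delta$ on $\Omega\cap Q(y,r)$. Put $r=\min(r_1,\rho|b-v|)$. This function is uniformly Lipschitz. Since $\delta\ge c\varepsilon$, Lemma 2.1 and (2.1) give

$$|\nabla^j\delta|\lesssim\delta_0r^{-j}\ \text{ in }\Omega\cap Q(y,r),\qquad|\nabla^j(g-b)|\lesssim\delta_0r^{-j}.\tag{4.4}$$

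We also have $|g-b|\le C\delta_0$ and $|\nabla^j(g-b)|\le C_jr^{-j}$. Using a partition of unity, choose $\ell$ smooth on $\{r>0\}$ and comparable to $r/K$, with $|\nabla^j\ell|\le C_jr^{1-j}/K$.

Fix a smooth $\zeta$ on $[0,\infty)$ that vanishes for $t\ge1$ and satisfies
$$\zeta(0)=0,\qquad\zeta'(0)=1,\qquad-s_0\le\zeta'(t)\le1-t\ \text{ on }[0,1],$$
where $s_0>0$ is a small absolute constant. In normal coordinates $(y,d)$ set
$$P=\ell\,\zeta(d/\ell)\,(g-b)(y),\qquad w=\operatorname{curl}(P\times\nabla d),\qquad B^1=B+w,$$
with $P=0$ where $r=0$. The potential $P$ is Lipschitz and vanishes on $\Gamma$, so $w$ is pole-free with zero flux. It is supported in $\{d\le\ell\}$, and there $|\nabla^jw|\le C_j\ell^{-j}\le C_jd^{-j}$.

Put $t=d/\ell\le1$ and $w_0=\zeta'(t)(g-b)$. Expanding the curl gives $w=w_0-(\operatorname{div}P)\nabla d+O(|P|)$, and $\operatorname{div}P$ involves only tangential derivatives. Hence (4.4) yields
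$$|w-w_0|+|\delta-\delta_0|+|B-b|\,|w_0|\lesssim\delta_0t/K .$$
It follows that $\big||B^1|^2-|b+w_0|^2\big|\lesssim\delta_0t/K$.

The function $s\mapsto1-|b+s(g-b)|^2$ is concave. It equals $\delta_0$ at $0$, vanishes at $1$, and has derivative $O(\delta_0)$. At $s=\zeta'(t)$ it therefore lies between $ct\delta_0$ and $Ct\delta_0$. For large $R$ we conclude that
$$0\le1-|B^1|^2\le C\delta_0\,d/\ell\qquad(d\le\ell).$$

Let $D(y)$ be the mean of $\delta$ over $\Omega\cap Q(y,\rho)$. On this set $\delta+\rho|\nabla\delta|\lesssim D$, by Lemma 2.1. Either $r_1=\rho$, or $\delta$ varies by a factor $2$ within distance $r_1$ of $y$. In both cases $\delta_0/r_1\lesssim D/\rho$.

We have $|\nabla w|\lesssim\delta_0/\ell$. For $\ell<d<c\rho$ we have $1-|B^1|^2=\delta\lesssim\delta_0+dD/\rho$. Integrating along the normal, and absorbing a factor $\ln R$, we get
$$\int_0^{c\rho}\Big(|\nabla w|^2+\frac{1-|B^1|^2}{(d+R^{-1})^2}\Big)\,\mathrm dd\lesssim\frac{\delta_0}\ell+\frac D\rho\lesssim K\Big(\frac D\rho+\frac{\delta_0}{\rho|b-v|}\Big).$$

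The mean of $|b-v|^{-1}$ over $v$ is bounded. So, for some $v$, the integral of the right side over $\Gamma\cap\{|z|<Z+2\}$ is
$$\lesssim K\int_{\omega\times I}\delta/\rho^2\lesssim K(1+E).$$
The region $d\ge c\rho$ is covered by Lemma 4.2.

Finally, $\int|w|^2\,\mathrm dd\le C\delta_0\rho\lesssim\rho^2D/\rho$, and $\rho^2=\varepsilon$ near $|z|=Z$. This gives the last estimate. ∎

### 4.4. Restoring the unit length

**Lemma 4.4.** *For each $c_0>0$ there are $\sigma_0,C>0$ with the following property. Let $K$ be a fixed positive power of $R$, let $Q=Q(x_0,r)$, $L\ge1/r$, and let $e$ be a unit vector. Suppose that in $2Q=Q(x_0,2r)$*
$$|B|\le2,\qquad|B\times e|\ge c_0,\qquad|\nabla^jB|\lesssim L^j .$$
*Let $\sigma$ be smooth and supported in $\overline Q$, with $0\le\sigma\le\sigma_0$ and $|\nabla^j\sigma|\lesssim L^j(\sigma+\varepsilon)$. Then, for large $R$, there is a divergence-free $w\in C_c^\infty(2Q)$ such that*
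$$\big||B+w|^2-|B|^2-\sigma^2\big|\le C\varepsilon,\qquad|w|\le C(\sigma+\varepsilon),\qquad|\nabla^jw|\lesssim(\sigma+\varepsilon)(KL)^j .$$

*Proof.* Rescale to $L=1$ and put $\tilde\sigma=\sigma+\varepsilon$. Let $b_1$ be the normalized component of $B$ orthogonal to $e$, and let $b_2=e\times b_1$. A bar denotes the mean in a $2\pi$-periodic variable $s$.

Given a small periodic $f(s)\in\mathbb R^3$ with $\bar f=0$, we look for
$$Y(s)=f(s)+q(s)\,b_1+A\cos s\;b_2$$
such that

$$2B\cdot Y+\tilde\sigma(|Y|^2-1)=0\ \text{ for all }s,\qquad\overline{|Y|^2}=1.\tag{4.5}$$

For $\tilde\sigma=0$ and $f=0$, a solution is $q=0$, $A=\sqrt2$. Since $B\cdot b_1\ge c_0$, the first equation determines $q(s)$ as a smooth function of $(B,\tilde\sigma,f(s),A\cos s)$. By the implicit function theorem, the second then determines $A$ as a smooth function of $(B,\tilde\sigma,f)$, with $f\in C^0$. This works when $\tilde\sigma$ and $\|f\|_\infty$ are below a threshold depending only on $c_0$.

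Averaging the first equation gives $\bar q=0$. Let $\Psi(f)$ be the primitive in $s$, with zero mean, of $qb_1+A\cos s\,b_2$. It is orthogonal to $e$.

For functions $p(x,s)$ define
$$\mathcal Dp=(K\tilde\sigma)^{-1}\operatorname{curl}_x(\tilde\sigma\,p\times e).$$
This operator preserves zero means. Write $p=\mathcal O(\lambda)$ if $p$ and all its derivatives in $(x,s)$ are $\lesssim\lambda$. Since $|\nabla^j\tilde\sigma|\lesssim\tilde\sigma$, the operator $\mathcal D$ maps $\mathcal O(\lambda)$ to $\mathcal O(\lambda/K)$. By the chain rule, if $f_1,f_2=\mathcal O(1/K)$ and $f_1-f_2=\mathcal O(\lambda)$, then $\Psi(f_1)=\mathcal O(1)$ and $\Psi(f_1)-\Psi(f_2)=\mathcal O(\lambda)$.

Set $p_0=\Psi(0)$ and $p_{i+1}=\Psi(\mathcal Dp_i)$. By induction, $p_{i+1}-p_i=\mathcal O(K^{-i-1})$. Fix $N$ with $K^{-N}\le\varepsilon$. Let $\vartheta\in C_c^\infty(2Q)$ be a standard cutoff equal to $1$ on $Q$, and put
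$$w=K^{-1}\operatorname{curl}\big(\vartheta\,\tilde\sigma\,p_{N+1}(x,Kx\cdot e)\times e\big).$$
In $Q$ we have
$$w=\tilde\sigma(\partial_sp_{N+1}+\mathcal Dp_{N+1})=\tilde\sigma Y+O(\varepsilon),$$
where $Y$ solves (4.5) with $f=\mathcal Dp_N$. By (4.5), $|B+\tilde\sigma Y|^2=|B|^2+\tilde\sigma^2$. Outside $Q$ we have $\tilde\sigma=\varepsilon$ and $|w|\le C\varepsilon$. The bounds on $w$ follow from its formula. ∎

**Proposition 4.5.** *Let $U$ be bounded and open. Let $\varrho:U\to(0,1]$ be $1$-Lipschitz with $\varrho\le\operatorname{dist}(\cdot,\partial U)$. Let $B\in C^\infty(U)\cap H^1(U)$ be divergence-free, with $|B|\le1$ and $|\nabla^jB|\le C_j\varrho^{-j}$. Put $\delta=1-|B|^2$ and*
$$\mathcal I=\int_U\Big(|\nabla B|^2+\frac\delta{(\varrho+R^{-1})^2}+1\Big).$$
*For every $\beta>0$ and large $R$, there is a divergence-free $w\in H^1$ with compact support in $U$ such that $|B+w|\le2$ and*
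$$\int_U|\nabla(B+w)|^2+R^2(1-|B+w|)^2\le R^\beta\,\mathcal I .$$
*The threshold for $R$ depends only on $\beta$ and the $C_j$.*

*Proof. Step 1: the zeros of $B$.* Apply Lemma 2.2 to the set $\{\varrho\ge1/(2R),\ |B|\le1/8\}$. Take $c$ so small that $|B|\le1/4$ on each $Q(x_i,3r_i)$.

Say that a field is *$\tau$-transversal* on $Q(x_i,2r_i)$ if, at each point, either its length or the least singular value of $r_i$ times its gradient is at least $\tau$. Consider fields that are uniformly bounded in $C^2$ after rescaling. By Sard's theorem and compactness in $C^1$, for each $\tau>0$ there is $\tau'>0$ such that every such field becomes $\tau'$-transversal after adding a suitable constant $v_i$ with $|v_i|\le\tau$.

Following Donaldson [3], we treat the $n$ families of balls in turn. On each ball we add
$$\operatorname{curl}\big(\phi_i\,v_i\times(x-x_i)/2\big),$$
where $\phi_i$ equals $1$ on $Q(x_i,2r_i)$ and is supported in $Q(x_i,3r_i)$. For each family we take $\tau$ so small that the transversality already obtained is at most halved, and the total change stays below $1/16$. The new field, still called $B$, is $\tau$-transversal on every $Q(x_i,2r_i)$, with $\tau>0$ independent of $R$.

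Let $X$ be the set of its zeros in $\bigcup_iQ(x_i,3r_i/2)$. By the inverse function theorem, the zeros in each of these balls are $cr_i$-separated, and
$$|B|\ge c\min\big(1,\operatorname{dist}(\cdot,X)/r_i\big)\quad\text{on }Q(x_i,r_i).$$

Place the origin at one such zero. Let $A=\nabla B(0)$ and $r_0=c_1r_i$, with $c_1$ small. The field $\mathcal P(x)=\int_0^1tB(tx)\,dt\times x$ satisfies $\operatorname{curl}\mathcal P=B$. Choose $g(r)$ equal to $1$ for $r\ge r_0$ and comparable to $r_0/r$ for $r\le r_0$, with $-1\le rg'/g\le0$ and scale-invariant bounds on its derivatives. Near the zero, replace $B$ by
$$\operatorname{curl}\big(g(|x|)\mathcal P\big)=g\Big(Ax+\frac{|x|g'}{3g}(Ax)^{\rm tan}+O(|x|^2/r_i^2)\Big),$$
where "tan" denotes the part orthogonal to $x$. For $0<|x|\le r_0$, the length of this field lies between a positive constant and $1/4$.

Put $\varrho_1=\min(\varrho,\operatorname{dist}(\cdot,X))$. The modified field is divergence-free and satisfies
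$$|\nabla^jB|\le C_j\varrho_1^{-j},\qquad|B|\ge c_2>0\ \text{ on }\{\varrho_1\ge1/(2R)\}.$$
Each ball contributes at most $Cr_i$ to $\int(|\nabla B|^2+\varrho_1^{-2})$. Since $\delta\ge1/2$ on it, it already contributed at least $cr_i$ to $\mathcal I$. Outside the balls, $B$ is unchanged and $\varrho_1\ge c\varrho$. So $\mathcal I$, computed with the new $B$ and with $\varrho_1$, has grown by at most a constant factor.

*Step 2: a scale adapted to the deficit.* Let $f=\delta+\varepsilon$. As in Fefferman and Phong [4], we let $f$ select its own scale. Define $\varrho_2(x)$ as the largest $r\le\varrho_1(x)/4$ such that $\sup f\le2\inf f$ on $Q(x,r)$. This function is positive and $1$-Lipschitz on $U\setminus X$. Lemma 2.1 gives

$$|\nabla^jf|\lesssim f\varrho_2^{-j}.\tag{4.6}$$

Let $D(x)$ be the mean of $f$ over $Q(x,\varrho_1/2)$. On this ball $f+\varrho_1^2|\nabla^2f|\lesssim D$, again by Lemma 2.1. Since $f\ge0$, Glaeser's inequality [6] gives
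$$|\nabla\sqrt f|^2\lesssim D/\varrho_1^2\quad\text{on }Q(x,\varrho_1/4).$$
Either $\varrho_2=\varrho_1/4$, or $\sqrt f$ varies by a factor $\sqrt2$ on $Q(x,\varrho_2)$. In both cases $f/\varrho_2^2\lesssim D/\varrho_1^2$. By Fubini's theorem,

$$\int_{\{\varrho_1\ge1/(2R)\}}\frac f{\varrho_2^2}\lesssim\mathcal I.\tag{4.7}$$

*Step 3: corrugations.* We add $f$ to $|B|^2$ on the set $V=\{\varrho_1\ge1/R\}$, in $M$ equal rounds. The integer $M$ will depend only on $c_2$ and $n$. Once it is fixed, put
$$K=R^{\beta/(4M(n+1))},\qquad L_k=K^{(n+1)(k-1)}/\varrho_2 .$$

Suppose that at the start of round $k$ the field $B_k$ satisfies $|\nabla^jB_k|\lesssim L_k^j$ and $|B|^2-C\varepsilon\le|B_k|^2\le1+C\varepsilon$. This holds for $B_1=B$.

Cover $U\setminus X$ by Lemma 2.2, with radii $r_i=1/(KL_k(x_i))$. Let $\phi_i$ be the function $\exp(-1/(1-|x|^2))$, extended by zero and transported to $Q(x_i,r_i)$. Put
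$$\chi_i=\phi_i\Big(\sum_l\phi_l^2\Big)^{-1/2},\qquad\sigma_i=\chi_i\sqrt{f/M}.$$
For every $\theta>0$ we have $|\nabla^j\chi_i|\le C_{j,\theta}\,r_i^{-j}\chi_i^{1-\theta}$. With (4.6), this gives $|\nabla^j\sigma_i|\lesssim r_i^{-j}(\sigma_i+\varepsilon)$.

Keep only the balls that meet $V$. Their doubles lie in $\{\varrho_1\ge1/(2R)\}$, and on each double the oscillation of $B_k$ is $\lesssim1/K$. Choose unit vectors $e_i\perp B_k(x_i)$.

For $l=1,\dots,n$, apply Lemma 4.4 to the current field on the balls of the $l$-th family, with
$$\sigma=\sigma_i,\qquad e=e_i,\qquad L=K^lL_k(x_i),\qquad c_0=c_2/4.$$
Each application changes the field by at most $C/\sqrt M$. Hence, if $M$ is large in terms of $c_2$ and $n$, the conditions $|B\times e_i|\ge c_0$ and $\sigma_i\le\sigma_0$ hold throughout the round. The derivative bounds needed for each family are supplied by the previous one. At the end of the round,
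$$|B_{k+1}|^2=|B_k|^2+\frac fM\sum\chi_i^2+O(\varepsilon),\qquad|\nabla^jB_{k+1}|\lesssim L_{k+1}^j .$$
The sum runs over the balls that were kept. It equals $1$ on $V$ and is at most $1$ elsewhere, so the induction continues.

Let $\tilde B=B_{M+1}$. The difference $\tilde B-B$ is supported in $\{\varrho_1\ge1/(2R)\}$, and
$$|\nabla(\tilde B-B)|^2\lesssim K^{2M(n+1)}f/\varrho_2^2=R^{\beta/2}f/\varrho_2^2 .$$
By (4.7), its integral is $\lesssim R^{\beta/2}\mathcal I$.

On $V$ we have $|\tilde B|=1+O(\varepsilon)$. Outside $V$ we have $\varrho_1<1/R$, so
$$R^2(1-|\tilde B|)^2\le\frac{C\delta}{(\varrho_1+R^{-1})^2}+C .$$
The sum $w$ of all the modifications therefore has the required properties. ∎

### 4.5. Proof of Theorem 4.1

Take $B^1$ from Lemma 4.3, with $K=R^{\beta/4}$. Put $U=\omega\times(-Z,Z)$ and $\varrho=\min(\rho,\operatorname{dist}(\cdot,\partial U))$.

Near $|z|=Z$ we have $\rho<1/R$. Hence $\varrho+R^{-1}$ is comparable to $\min(\rho,d)+R^{-1}$ in $U$, and the integral $\mathcal I$ of $B^1$ satisfies $\mathcal I\lesssim R^{\beta/4}(1+E)$. Proposition 4.5, with exponent $\beta/4$, gives a pole-free field $B^2$ with flux $a$ that equals $B^1$ outside $U$.

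Let $\zeta(z)$ be a cutoff equal to $1$ for $|z|\le Z$ and to $0$ for $|z|\ge Z+1$. Put $V=\zeta B^2+(1-\zeta)m^0$. Where $Z<|z|<Z+1$, we have $|1-|V||\le|B^1-m^0|$. Therefore
$$\int_{\omega\times I}|\nabla V|^2+R^2(1-|V|)^2\lesssim R^{\beta/2}(1+E).$$
Let $m$ be the unit field obtained from $V$ by Lemma 2.3. It equals $m^\pm$ for $\pm z\ge Z+1$.

The fields $B^1$ and $m^0$ have the same flux. So on the sections with $Z<|z|<Z+1$ we can solve $\Delta'p=B^1_3-m^0_3$ with Neumann conditions. The field
$$B=V-\zeta'(\nabla'p,0)$$
is pole-free and equals $m^\pm$ for $\pm z\ge Z+1$. By Lemma 4.3, $\|B-V\|_{L^2}^2\lesssim\varepsilon(1+E)$. Thus
$$\int_{\omega\times I}|\nabla m|^2+R^2|m-B|^2\lesssim R^{\beta/2}(1+E),$$
which proves the theorem for large $R$. ∎
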